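\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}
\title{Large-data global solutions in a model for non-isothermal\\
viscous acoustics via a contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Heat generation by acoustic waves in a solid with temperature-dependent parameters is described by
\[
 \left\{\begin{array}{l}
 u_{tt}=(\gamma(\Theta)u_{xt})_x+a(\gamma(\Theta)u_x)_x,\\[1mm]
 \Theta_t=D\Theta_{xx}+\gamma(\Theta)u_{xt}^2.
 \end{array}\right.\qquad\qquad(\star)
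\]
Meyer and Winkler have proved that the no-flux problem for $(\star)$ in a bounded interval $\Om$ has a unique global classical solution for regular data of any size, provided that $\gamma$ is positive and nondecreasing with $D(\gamma+D)\gamma''+2\gamma\gamma'^2\le0$. This note gives a short self-contained proof. It rests on the observation that their weighted energy estimate depends on the heat source only through its sign. Picard iteration in the heat source therefore converges on every bounded time interval, and neither a local existence theory nor an extensibility criterion is needed.

The same estimates yield their theorem on exponential stabilization, in the stronger norm of $W^{2,2}(\Om)$ and under the weaker condition $a|\Om|^2<\pi^2\gamma(0)$.
\end{abstract}

\section{Introduction}

This note deals with the system
\begin{equation}\label{sys}
 \left\{\begin{array}{l}
 u_{tt}=(\gamma(\Theta)u_{xt})_x+a(\gamma(\Theta)u_x)_x,\\[1mm]
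 \Theta_t=D\Theta_{xx}+\gamma(\Theta)u_{xt}^2
 \end{array}\right.
\end{equation}
for the displacement $u$ and the temperature $\Theta$ in a one-dimensional Kelvin--Voigt solid. The material is heated by viscous losses, and its viscosity $\gamma$ and stiffness $a\gamma$ respond to this heating.

For viscosities independent of $\Theta$, large-data theories of one-dimensional thermoviscoelasticity have long been available, both for global solvability (\cite{Daf}, \cite{DH}) and for large time behavior (\cite{HL}). Dependence on $\Theta$ changes the picture: under Dirichlet conditions for $u$, the temperature in \eqref{sys} can blow up in finite time if $\gamma$ is nondecreasing with $\int_0^\infty\frac{d\xi}{\gamma(\xi)}<\infty$ (\cite{Whot}). Positive results concern local and small-data classical solutions (\cite{CW}), long existence times for slowly varying $\gamma$ (\cite{Mlong}), and global generalized solutions (\cite{CLW}). In relatives of \eqref{sys} whose stiffness does not depend on $\Theta$, large global classical solutions exist if $\gamma$ has small oscillation (\cite{Wreg}) or is bounded and concave (\cite{M}).

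For \eqref{sys} itself, global classical solvability and stabilization for large data were established by Meyer and Winkler in \cite{MW}. Their proof starts from a local existence theory and an extensibility criterion adapted from \cite{CW}, and then verifies this criterion through a chain of a priori estimates. Stabilization is reached in a second and longer bootstrap procedure. Both the criterion and this bootstrap rely on the H\"older estimates of Porzio and Vespri \cite{PV} and the gradient estimates of Lieberman \cite{Lie}.

\medskip\noindent
{\bf Main results.}\quad
Our purpose is to obtain both theorems of \cite{MW} without these tools. In an open bounded interval $\Om\subset\mathbb R$, with $a>0$ and $D>0$, we consider
\begin{equation}\label{P}
 \left\{\begin{array}{ll}
 u_{tt}=(\gamma(\Theta)u_{xt})_x+a(\gamma(\Theta)u_x)_x, & x\in\Om,\ t>0,\\[1mm]
 \Theta_t=D\Theta_{xx}+\gamma(\Theta)u_{xt}^2, & x\in\Om,\ t>0,\\[1mm]
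 u_x=\Theta_x=0, & x\in\pO,\ t>0,\\[1mm]
 (u,u_t,\Theta)(x,0)=(u_0,u_{0t},\Theta_0)(x),\qquad & x\in\Om.
 \end{array}\right.
\end{equation}
If the heat source $\gamma(\Theta)u_{xt}^2$ is replaced by a given function $f\ge0$, then \eqref{P} splits into two linear problems, one for $\Theta$ and then one for $u$. Our argument is built on the functional
\begin{equation}\label{y}
 y:=\io\frac{(u_{xt}+au_x)^2}{\gamma(\Theta)+D}+\frac{a\gamma(0)}{\gamma(0)+D}\io u_{xx}^2 .
\end{equation}
Its first summand, and the cancellation which this weight produces, are due to Meyer and Winkler (\cite[Lemma 2.2]{MW}). We add two observations. Firstly, the second summand is chosen so that an exact identity closes the estimate. This gives one inequality, without parameters to be tuned, which serves both theorems (Lemma \ref{key}). Secondly, this inequality is the same for all $f\ge0$. As a consequence, $f\mapsto\gamma(\Theta)u_{xt}^2$ is a contraction on the nonnegative part of a large ball in $L^2(\Om\times(0,T))$, however large $T$ may be. Section \ref{S2} thereby proves \cite[Theorem 1.1]{MW}:

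\begin{theo}\label{T1}
Let $\Om\subset\mathbb R$ be an open bounded interval and $a,D>0$. Suppose that $\gamma\in C^2([0,\infty))$ satisfies
\begin{equation}\label{g}
 \gamma>0,\qquad \gamma'\ge0\qquad\text{and}\qquad D(\gamma+D)\gamma''+2\gamma\gamma'^2\le0\qquad\text{on }[0,\infty),
\end{equation}
and that
\begin{equation}\label{init}
 u_0\in W^{3,2}(\Om),\quad u_{0t}\in W^{2,2}(\Om),\quad 0\le\Theta_0\in W^{2,2}(\Om),\quad
 u_{0x}=(u_{0t})_x=\Theta_{0x}=0\text{ on }\pO.
\end{equation}
Then \eqref{P} has exactly one global classical solution such that $\Theta\ge0$ and
\begin{equation}\label{class}
 u,\ u_t,\ \Theta\in\Big(\bigcup_{\mu\in(0,1)}C^{1+\mu,\frac{1+\mu}2}(\bom\times[0,\infty))\Big)\cap C^{2,1}(\bom\times(0,\infty)).
\end{equation}
\end{theo}

As usual, H\"older continuity in \eqref{class} is meant on bounded time intervals. The proof gives $\mu=\frac12$.

When $a|\Om|^2$ is small, the same inequality makes $y$ a Lyapunov functional. In Section \ref{S3}, the linear estimates already used in the construction turn this into exponential decay:

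\begin{theo}\label{T2}
In the situation of Theorem \ref{T1}, assume that
\begin{equation}\label{small}
 a|\Om|^2<\pi^2\gamma(0).
\end{equation}
Then there are $\Theta_\infty\ge0$, $\beta>0$ and $C>0$ such that for all $t>0$,
\[
 \Big\|u(\cdot,t)-\frac1{|\Om|}\io(u_0+tu_{0t})\Big\|_{W^{2,2}(\Om)}
 +\Big\|u_t(\cdot,t)-\frac1{|\Om|}\io u_{0t}\Big\|_{W^{2,2}(\Om)}
 +\|\Theta(\cdot,t)-\Theta_\infty\|_{W^{2,2}(\Om)}\le Ce^{-\beta t}.
\]
\end{theo}

This contains \cite[Theorem 1.3]{MW}, which asserts decay in $W^{1,\infty}(\Om)$ under the more restrictive hypothesis $a|\Om|^2\le\pi^2\gamma(0)/\big(1+\sqrt{1+\gamma(0)/D}\,\big)$.

\section{Global solvability. Proof of Theorem \ref{T1}}\label{S2}

We assume \eqref{g} and \eqref{init} throughout. Constants may depend on $\Om,a,D,\gamma$ and the initial data, and any further dependence is displayed. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms in $L^2(\Om)$ and $L^\infty(\Om)$, and set
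\[
 \gamma_0:=\gamma(0),\qquad \kappa:=\frac{\gamma_0}{\gamma_0+D},\qquad \lambda:=\frac{\pi^2}{|\Om|^2}.
\]
If $\vp\in W^{1,2}(\Om)$ vanishes on $\pO$ or has mean zero, then
\begin{equation}\label{poi}
 \lambda\|\vp\|^2\le\|\vp_x\|^2\qquad\text{and}\qquad\|\vp\|_\infty^2\le|\Om|\,\|\vp_x\|^2 .
\end{equation}
We fix any $T>0$, let $Q:=\Om\times(0,T)$, and recall the standard embedding
\begin{equation}\label{W}
 W:=L^2((0,T);W^{2,2}(\Om))\cap W^{1,2}((0,T);L^2(\Om))\hookrightarrow C^0([0,T];W^{1,2}(\Om))\cap C^{\frac12,\frac14}(\overline Q).
\end{equation}
If $\vp\in W$, and $\vp$ or $\vp_x$ vanishes on $\pO$, then $\|\vp_x\|^2$ is absolutely continuous with $\ddt\|\vp_x\|^2=-2\io\vp_t\vp_{xx}$. Differential inequalities are understood for almost every $t$. We use two textbook facts on linear equations.

\begin{itemize}
\item[(H)] For $f\in L^2(Q)$, the Neumann problem for $\Theta_t=D\Theta_{xx}+f$ with $\Theta(\cdot,0)=\Theta_0$ has a unique solution $\Theta\in W$. It satisfies $\|\Theta\|_W\le C(T)(1+\|f\|_{L^2(Q)})$ and
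\begin{equation}\label{heat}
 \ddt\|\Theta_x\|^2+D\|\Theta_{xx}\|^2\le\frac1D\|f\|^2 .
\end{equation}
If also $f_x\in L^2(Q)$, then $\Theta_x\in W$, and \eqref{heat} holds with $(\Theta_x,f_x)$ in place of $(\Theta,f)$. All this follows by cosine expansion. If $f\ge0$, the maximum principle gives $0\le\Theta(\cdot,t)\le\|\Theta_0\|_\infty+\int_0^t\|f\|_\infty$.
\item[(S)] If $b,g\in C^{\frac12,\frac14}(\overline Q)$ and $b>0$ in $\overline Q$, then the Neumann problem for $\vp_t=b\vp_{xx}+g$ with $\vp(\cdot,0)=0$ has a solution in $C^{2+\frac12,1+\frac14}(\overline Q)$ (\cite[Theorem IV.5.3]{LSU}).
\end{itemize}

Given $0\le f\in L^2(Q)$, we study the decoupled problem
\begin{equation}\label{L}
 \Theta_t=D\Theta_{xx}+f,\qquad u_{tt}=(Av_x)_x,\qquad\text{where }A:=\gamma(\Theta)\text{ and }v:=u_t+au,
\end{equation}
under the initial and boundary conditions from \eqref{P}. The variable $v$ is customary in this context (\cite{KLP}, \cite{CW}, \cite{MW}). It satisfies
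\begin{equation}\label{v}
 v_{xt}=(Av_x)_{xx}+au_{xt}\quad\text{in }Q,\qquad v_x=0\quad\text{on }\pO.
\end{equation}
Squaring $v_{xx}=u_{xxt}+au_{xx}$ gives the identity
\begin{equation}\label{id}
 \|v_{xx}\|^2=\|u_{xxt}\|^2+a\ddt\|u_{xx}\|^2+a^2\|u_{xx}\|^2 .
\end{equation}
We measure $u$ by
\begin{equation}\label{Z}
 Z:=\|v_{xx}\|^2+a^2\|u_{xx}\|^2,\qquad\text{noting that}\qquad\|u_{xxt}\|^2\le2Z\quad\text{and}\quad\|u_{xt}\|_\infty^2\le2|\Om|Z .
\end{equation}
Solvability of \eqref{L} is a matter of one linear energy estimate.

\begin{lem}\label{lin}
For $0\le f\in L^2(Q)$, the problem \eqref{L} has a unique solution with $\Theta,u_t,u_{xt}\in W$. The norms of these functions in $W$ are bounded by $C(T,R)$ if $\|f\|_{L^2(Q)}\le R$. Moreover, if $\Theta\le M$ in $Q$, then
\begin{equation}\label{Zin}
 Z'+\gamma_0\|v_{xxx}\|^2\le C(M)\big(1+\|\Theta_{xx}\|^2\big)Z .
\end{equation}
\end{lem}

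\begin{proof}
By (H) and \eqref{W} we obtain $\Theta$, with $0\le\Theta\le M$ for some $M=M(T,R)$. In particular, $A\ge\gamma_0$. The identity $\io\Theta_x^4=-3\io\Theta\Theta_x^2\Theta_{xx}$ gives $\|\Theta_x^2\|\le3M\|\Theta_{xx}\|$, whence $\|A_{xx}\|\le C(M)\|\Theta_{xx}\|$.

Let $u$ be a solution in the stated class. Then \eqref{v} reads $v_{xt}=Av_{xxx}+h$, where by \eqref{poi} and \eqref{Z},
\[
 h:=2A_xv_{xx}+A_{xx}v_x+au_{xt}\qquad\text{satisfies}\qquad\|h\|^2\le C\big(1+\|A_{xx}\|^2\big)Z .
\]
Testing by $-v_{xxx}$ yields $\ddt\|v_{xx}\|^2+\gamma_0\|v_{xxx}\|^2\le\frac1{\gamma_0}\|h\|^2$. As $a^2\ddt\|u_{xx}\|^2\le aZ$ by \eqref{id}, we arrive at \eqref{Zin}. Applied to the difference of two solutions, this proves uniqueness, because $\io u_{tt}=0$.

For existence, project the linear equation for $u$ and its initial data onto the first $n$ Neumann eigenfunctions (cosines), and solve the resulting linear ODE system on $[0,T]$. For its solution, $v_{xt}$ is the orthogonal projection of $Av_{xxx}+h$ onto the span of the corresponding sines. This span contains $v_{xxx}$, so \eqref{Zin} persists. By \eqref{init}, the projected data converge to $(u_0,u_{0t})$ in $W^{3,2}(\Om)\times W^{2,2}(\Om)$. Gr\"onwall's lemma thus bounds $Z$ in $L^\infty((0,T))$, and $v_{xxx}$ and $v_{xt}$ in $L^2(Q)$, by $C(T,R)$. Since $\io u_{tt}=0$, it follows that $v$ and $v_x$ are bounded in $W$. So are $u_t=v-au$ and $u_{xt}$, because $u=e^{-at}u(\cdot,0)+\int_0^te^{-a(t-s)}v(\cdot,s)\,ds$. A weak limit along a subsequence is the desired solution.
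\end{proof}

The decisive estimate is the following, in which $f$ does not appear. With $\rho:=\frac1{A+D}$, the functional in \eqref{y} is $y=\io\rho v_x^2+\kappa a\|u_{xx}\|^2$.

\begin{lem}\label{key}
For every nonnegative $f\in L^2(Q)$, the solution of \eqref{L} satisfies
\begin{equation}\label{main}
 y'+\kappa Z\le\frac{a^2}{\lambda\gamma_0}\io\rho v_x^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $w:=v_x$. The functions $A$, $\rho$ and $w$ belong to $W$, and $w=0$ on $\pO$, which justifies the integrations by parts below. Since $\rho A=1-D\rho$, we have
\[
 2(\rho w)_x(Aw)_x=2\rho Aw_x^2-D\rho_x(w^2)_x+2\rho_xA_xw^2 .
\]
Testing \eqref{v} by $2\rho w$ therefore gives
\[
 \ddt\io\rho w^2+2\io\rho Aw_x^2=\io\big(\rho_t-D\rho_{xx}-2\rho_xA_x\big)w^2+2a\io\rho wu_{xt}.
\]
With $\gamma,\gamma',\gamma''$ evaluated at $\Theta$, the chain rule and \eqref{g} show that
\[
 \rho_t-D\rho_{xx}-2\rho_xA_x=-\rho^2\gamma'f+\rho^3\big\{D(\gamma+D)\gamma''+2\gamma\gamma'^2\big\}\Theta_x^2\le0 .
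\]
As $\rho A\ge\kappa$ and $\rho\le\kappa/\gamma_0$, Young's inequality and \eqref{poi} lead to
\[
 \ddt\io\rho w^2+2\kappa\|v_{xx}\|^2
 \le\frac{a^2}{\lambda\gamma_0}\io\rho w^2+\lambda\gamma_0\io\rho u_{xt}^2
 \le\frac{a^2}{\lambda\gamma_0}\io\rho w^2+\kappa\|u_{xxt}\|^2 .
\]
This is \eqref{main}, since $2\|v_{xx}\|^2-\|u_{xxt}\|^2=Z+a\ddt\|u_{xx}\|^2$ by \eqref{id}.
\end{proof}

Now define $\Phi f:=\gamma(\Theta)u_{xt}^2$, where $(u,\Theta)$ solves \eqref{L}. By Lemma \ref{key}, the size of $f$ affects that of $\Phi f$ only through $\sup_Q\gamma(\Theta)$, and $\gamma$ grows slowly.

\begin{lem}\label{ball}
There is $R>0$ such that $\Phi$ maps $S:=\{f\in L^2(Q)\ |\ f\ge0,\ \|f\|_{L^2(Q)}\le R\}$ into itself.
\end{lem}

\begin{proof}
By \eqref{g} we have $\gamma''+\frac{2\kappa}D\gamma'^2\le0$. Hence $e^{2\kappa\gamma/D}$ is concave, and so
\begin{equation}\label{log}
 \gamma(\xi)\le C\ln(2+\xi)\qquad\text{for all }\xi\ge0 .
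\end{equation}
Let $\Lambda:=\sup_QA\ge\gamma_0$. From $\|v_x\|^2\le(\Lambda+D)y$ and $\|u_x\|^2\le Cy$ we get $\|u_{xt}\|^2\le C\Lambda y$, and thus by \eqref{Z},
\begin{equation}\label{Phi}
 \|\Phi f\|^2\le\Lambda^2\|u_{xt}\|^2\|u_{xt}\|_\infty^2\le C\Lambda^3yZ .
\end{equation}
Lemma \ref{key} and Gr\"onwall's lemma give $\sup_{(0,T)}y+\int_0^TZ\le C(T)$, independently of $f$. For $f\in S$, (H), \eqref{W} and \eqref{log} give $\Lambda\le C(T)\ln(2+R)$. Therefore $\|\Phi f\|_{L^2(Q)}\le C(T)\ln^{3/2}(2+R)$, which is at most $R$ if $R$ is large.
\end{proof}

A single estimate for differences will provide both contractivity and uniqueness. Following Bielecki \cite{Bie}, we use the equivalent norms $\|f\|_{(k)}:=\big(\int_0^Te^{-kt}\|f\|^2dt\big)^{1/2}$ on $L^2(Q)$.

\begin{lem}\label{con}
Let $(u,\Theta)$ and $(\wt u,\wt\Theta)$ solve \eqref{L} with nonnegative sources $f,\wt f\in L^2(Q)$, either as in Lemma \ref{lin} or classically with the regularity in \eqref{class}. Suppose that $\Theta,|u_x|,|u_{xt}|$ and $\wt\Theta,|\wt u_x|,|\wt u_{xt}|$ take values in $[0,M]$. Then there is $k=k(M)>0$ such that
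\begin{equation}\label{half}
 \big\|\gamma(\Theta)u_{xt}^2-\gamma(\wt\Theta)\wt u_{xt}^2\big\|_{(k)}\le\tfrac12\|f-\wt f\|_{(k)} .
\end{equation}
If $f=\wt f$, then the two solutions coincide.
\end{lem}

\begin{proof}
Let $U:=u-\wt u$, $\vartheta:=\Theta-\wt\Theta$ and $E:=\|U_t\|^2+\|U_x\|^2+\|\vartheta\|^2$. Then
\[
 U_{tt}=\big(AU_{xt}+aAU_x+(A-\wt A)\wt v_x\big)_x\qquad\text{and}\qquad\vartheta_t=D\vartheta_{xx}+f-\wt f,
\]
with $|A-\wt A|\le C(M)|\vartheta|$. We test these equations by $U_t$ and $\vartheta$, add $\ddt\|U_x\|^2=2\io U_xU_{xt}$, and apply Young's inequality to find $c_1=c_1(M)>0$ with
\[
 E'+\gamma_0\|U_{xt}\|^2\le c_1E+2\|f-\wt f\|\,\|\vartheta\| .
\]
Moreover, with some $c_2=c_2(M)>0$,
\[
 \big\|\gamma(\Theta)u_{xt}^2-\gamma(\wt\Theta)\wt u_{xt}^2\big\|^2\le c_2\big(E+\gamma_0\|U_{xt}\|^2\big).
\]
As $2\|f-\wt f\|\,\|\vartheta\|\le\frac1{4c_2}\|f-\wt f\|^2+4c_2E$, the choice $k:=c_1+4c_2+1$ yields
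\[
 (e^{-kt}E)'+e^{-kt}\big(E+\gamma_0\|U_{xt}\|^2\big)\le\frac1{4c_2}e^{-kt}\|f-\wt f\|^2 .
\]
Since $E(0)=0$, both claims follow upon integration.
\end{proof}

It remains to take the fixed point and to read off its regularity.

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Existence on $(0,T)$.} By Lemma \ref{lin} and \eqref{W}, one number $M$ is admissible in Lemma \ref{con} for all sources in the closed set $S$. Thus $\Phi:S\to S$ is a contraction with respect to $\|\cdot\|_{(k)}$, and Banach's theorem provides $f\in S$ with $f=\Phi f$. The corresponding pair $(u,\Theta)$ solves \eqref{P} in $Q$, with $\Theta\ge0$.

{\it Regularity.} By \eqref{W}, $f=\gamma(\Theta)u_{xt}^2$ lies in $L^\infty((0,T);W^{1,2}(\Om))\cap C^{\frac12,\frac14}(\overline Q)$, so that $\Theta_x\in W$ by (H). Each $\vp\in\{u,u_t,\Theta\}$ hence satisfies $\vp,\vp_x\in W$, and $\vp_t\in L^\infty((0,T);L^2(\Om))$ by \eqref{L} and \eqref{W}. Consequently $\vp_x\in C^{\frac12,\frac14}(\overline Q)$ and
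\[
 \|\vp(t)-\vp(s)\|_\infty^2\le C\|\vp(t)-\vp(s)\|\,\|\vp(t)-\vp(s)\|_{W^{1,2}(\Om)}\le C(T)|t-s|^{1+\frac12},
\]
which means that $\vp\in C^{1+\frac12,\frac34}(\overline Q)$.

Next, each $\vp\in\{v,\Theta\}$ solves an equation $\vp_t=b\vp_{xx}+g$ with $b,g\in C^{\frac12,\frac14}(\overline Q)$, where $(b,g)=(A,A_xv_x+au_t)$ and $(b,g)=(D,f)$, respectively. Then $t\vp$ solves the problem in (S) with $tg+\vp$ in place of $g$. That problem has at most one solution in $W$: the difference $\psi$ of two solutions satisfies $\ddt\|\psi_x\|^2=-2\io b\psi_{xx}^2\le0$, so that $\psi_x$ and hence $\psi_t$ vanish. Therefore $v,\Theta\in C^{2,1}(\bom\times(0,T])$. Finally, $u_{xx}=u_{0xx}+\int_0^tu_{xxt}$ belongs to $C^0([0,T];W^{1,2}(\Om))$, so that $u$ and $u_t=v-au$ lie in $C^{2,1}(\bom\times(0,T])$ as well.

{\it Uniqueness.} Two classical solutions of \eqref{P} on $[0,T]$ with the asserted properties solve \eqref{L} with the bounded sources $f=\gamma(\Theta)u_{xt}^2$ and $\wt f=\gamma(\wt\Theta)\wt u_{xt}^2$. Then \eqref{half} forces $f=\wt f$, and the solutions agree by Lemma \ref{con}. In particular, the solutions constructed for different $T$ extend one another, and together they form the global solution.
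\end{proof}

\section{Large time behavior. Proof of Theorem \ref{T2}}\label{S3}

Let $(u,\Theta)$ be the global solution and $f:=\gamma(\Theta)u_{xt}^2$. By construction, the estimates of Section \ref{S2} apply on every interval $(0,T)$. The hypothesis \eqref{small} says that $\delta:=\frac a{\lambda\gamma_0}<1$, and we fix
\[
 0<\beta<\min\{(1-\delta^2)a,\ D\lambda\}.
\]
The right-hand side of \eqref{main} can now be absorbed. As in \cite{MW}, the resulting time integrability of $\|u_{xt}\|_\infty^2$ bounds the temperature.

\begin{lem}\label{dec}
If \eqref{small} holds, then $y$ and $\Theta$ are bounded, and $\int_0^\infty e^{\beta t}Z\,dt<\infty$.
\end{lem}

\begin{proof}
By \eqref{poi}, $\io\rho v_x^2\le\frac{\delta\kappa}a\|v_{xx}\|^2$. Hence $y\le\frac\kappa aZ$, and the right-hand side of \eqref{main} is at most $\delta^2\kappa Z$. This gives
\[
 (e^{\beta t}y)'+\kappa\Big(1-\delta^2-\frac\beta a\Big)e^{\beta t}Z\le0,
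\]
which proves the claims on $y$ and $Z$. By (H), \eqref{Z} and \eqref{log}, the finite number $M_T:=\sup_{\Om\times(0,T)}\Theta$ satisfies
\[
 M_T\le\|\Theta_0\|_\infty+2|\Om|\gamma(M_T)\int_0^\infty Z\le C\ln(2+M_T),
\]
and is therefore bounded independently of $T$.
\end{proof}

The linear estimates \eqref{heat} and \eqref{Zin} convert this integrability into decay at each time.

\begin{lem}\label{pt}
If \eqref{small} holds, then $Z+\|\Theta_{xx}\|^2\le Ce^{-\beta t}$ for all $t>0$.
\end{lem}

\begin{proof}
Lemma \ref{dec} and \eqref{Phi} give $\|f\|^2\le CZ\in L^1((0,\infty))$. By \eqref{heat}, $\|\Theta_x\|$ is thus bounded, and $\int_0^\infty\|\Theta_{xx}\|^2<\infty$. According to \eqref{Zin}, the integrable function $\zeta:=e^{\beta t}Z$ satisfies $\zeta'\le C\zeta+C\|\Theta_{xx}\|^2\zeta$, so that
\[
 \zeta(t)\le\Big(\zeta(0)+C\int_0^\infty\zeta\Big)\exp\Big(C\int_0^\infty\|\Theta_{xx}\|^2\Big)\qquad\text{for all }t>0 .
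\]
Hence $Z\le Ce^{-\beta t}$, and by \eqref{Z} also
\[
 \|f_x\|\le C\|\Theta_x\|\,\|u_{xt}\|_\infty^2+C\|u_{xt}\|_\infty\|u_{xxt}\|\le CZ\le Ce^{-\beta t}.
\]
Since $\Theta_{xx}$ has mean zero, \eqref{heat} applied to $(\Theta_x,f_x)$ and \eqref{poi} show that
\[
 \ddt\|\Theta_{xx}\|^2+D\lambda\|\Theta_{xx}\|^2\le Ce^{-\beta t}.
\]
As $\beta<D\lambda$, the claim follows.
\end{proof}

Only the spatial averages are left to be identified.

\begin{proof}[Proof of Theorem \ref{T2}]
For $\vp\in W^{2,2}(\Om)$ with $\vp_x=0$ on $\pO$, \eqref{poi} gives
\[
 \Big\|\vp-\frac1{|\Om|}\io\vp\Big\|_{W^{2,2}(\Om)}\le C\|\vp_{xx}\| .
\]
For $\vp\in\{u,u_t,\Theta\}$, the right-hand side is at most $Ce^{-\beta t/2}$ by Lemma \ref{pt} and \eqref{Z}. From $\io u_{tt}=0$ we obtain $\io u_t=\io u_{0t}$ and $\io u=\io(u_0+tu_{0t})$. Finally,
\[
 0\le\ddt\io\Theta=\io f\le CZ\le Ce^{-\beta t},
\]
so that $\frac1{|\Om|}\io\Theta$ converges at the rate $e^{-\beta t}$ to some $\Theta_\infty\ge0$. This proves the theorem, with $\beta/2$ in place of $\beta$.
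\end{proof}

\end{document}
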